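# Exchangeable Feller Processes on Partitions and Trait Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exchangeable Feller processes on the partitions of $\mathbb N$ describe how a clustering of an unordered population changes over time. Their form is known when blocks only merge, when they only split, when each jump is one merger or one split, and when the number of blocks is bounded. In this work, we determine all such processes, with no restriction on the jumps or on the number of blocks. Each is a superposition of Kingman mergers, erosion, dislocations of single blocks, and jumps in which all blocks are cut and recombined by a two-level paintbox. We derive this from a Lévy–Itô representation for *trait systems*: finite families of typed partitions that may be nested or crossed according to any partial order. The proof carries the distinction between regular traits and dust from random states over to random jumps. As applications, we show that every nonconstant process on partitions has a unique equilibrium, and we classify the dynamics of nested partitions of any depth and of bipartite edge-exchangeable networks.

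## 1. Introduction

Markov models for an evolving clustering arise in population genetics, in the study of fragmentation, and in Bayesian nonparametrics. Two assumptions are common to most of them. The indices of the individuals should carry no information, and a finite sample should evolve in a way that does not depend on the individuals left out of it. Together, these assumptions say that the process is *exchangeable* and *Feller*. A representation theorem for such processes tells a modeler which mechanisms are available and which are ruled out.

Representations are known under additional hypotheses. If blocks only merge, one obtains the coalescents of Kingman (1982), Pitman (1999), Sagitov (1999), Schweinsberg (2000), and Möhle and Sagitov (2001). If blocks split independently, one obtains the homogeneous fragmentations of Bertoin (2001). Berestycki (2004) allowed both mechanisms, provided that each jump is either a coagulation or the splitting of one block. Crane (2014) placed no condition on the jumps but required a bounded number of blocks. Crane and Towsner (2016) constructed processes on general state spaces from random maps. Their explicit decomposition of the jump measure requires a disjoint amalgamation property, which partitions lack because of transitivity. For richer states, there are classifications of two-level simple nested coalescents (Blancas et al., 2018), two-level nested fragmentations (Duchamps, 2020), and multitype $\Lambda$-coalescents (Johnston et al., 2023). To our knowledge, the problem of describing all exchangeable Feller processes has remained open even for a single partition.

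In this work, we solve that problem, together with its analogue for any finite family of nested or crossed typed partitions. Our starting point is the de Finetti theorem of Campbell, Cai, and Broderick (2018) for trait allocations. They separate *regular* traits, which recur with positive frequency, from *dust*, which is confined to one data point. They also attach uniform labels to the traits, following Aldous (1985), so that de Finetti's theorem applies. We use their dichotomy twice. Applied to the pairs of individuals that a jump affects, it locates the jump. Applied to a trait that the jump creates, it finds a unique group of individuals within which the trait is regular and outside of which it is dust. Uniform labels then turn the jump into an exchangeable array.

We define trait systems and their two basic moves in Section 2, and encode a process by one invariant measure in Section 3. Section 4 develops the dichotomy, and Section 5 gives a de Finetti representation of a single jump. The main result is Theorem 6.2, and Section 7 contains applications. Our only substantial external tool is the array representation of Jung et al. (2021). The device of restricting an infinite jump measure to a finite event before invoking exchangeability is that of Bertoin (2001), and Duchamps (2020) used it for nested partitions. Tsankov (2024) proved a related abstract theorem on nonsingular actions of permutation groups, which we do not use.

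### 1.1. Notation and conventions

We write $\mathbb N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. The symbol $\subset$ allows equality. A *down-set* of a partially ordered set contains every element below any of its members, and ${\downarrow}s=\{r:r\le s\}$. Spaces of relations and of families of sets carry the product topology and its Borel $\sigma$-algebra. A *finite permutation* moves only finitely many points.

## 2. Trait systems

As a running example, let each individual be a purchase. A purchase has a customer, a product, and a brand, so the purchases are partitioned in three ways. Two purchases of the same product have the same brand, while customers cut across both. Each customer may also carry a type, such as a region.

To formalize this, fix a finite partially ordered set $V$ of *sorts* with a largest element $*$. For each $s\in V$, fix a finite nonempty set $S_s$ of *types*. We read $r\le s$ as "$r$ is coarser than $s$". The sort $*$ stands for the individual itself.

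**Definition 2.1.** A *trait system* on a set $A$ consists of an equivalence relation $\sim_s$ on $A$ and a map $t_s:A\to S_s$ for each $s\in V$, such that $\sim_*$ is equality and
$$i\sim_s j\quad\Longrightarrow\quad t_s(i)=t_s(j)\ \text{ and }\ i\sim_r j\ \text{ for all } r\le s .$$
The class $[i]_s$ of $i$ under $\sim_s$ is its *trait of sort $s$*.

Let $\mathcal X_A$ be the compact space of trait systems on a countable set $A$, and let $x|_B$ be the restriction of $x$ to $B\subset A$. We call the systems *untyped* if every $S_s$ is a singleton. Ordinary partitions are the untyped systems with $V=\{1<*\}$.

For a down-set $D$, the *$D$-cells* are the classes of the relation "$i\sim_s j$ for all $s\in D$". We regard $D$ as part of the data of a cell. The whole population is the only $\emptyset$-cell, a trait of sort $s$ is a ${\downarrow}s$-cell, and individuals are $V$-cells. In our example, the purchases of one brand by one customer form a cell. The *type word* of a $D$-cell is $(t_s(i))_{s\in D}$, for any member $i$.

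**Definition 2.2.** An *exchangeable Feller process* is a Markov process on $\mathcal X_{\mathbb N}$ whose semigroup $(P_t)$ is strongly continuous on $C(\mathcal X_{\mathbb N})$ and commutes with the finite permutations of $\mathbb N$.

We now describe two ways for a system to change. Two distinct traits of sort $s$ are *twins* if they have the same type and lie in the same trait of every sort $r<s$. The *merger* of twins of sort $s\ne *$ replaces them by their union and changes nothing else. For example, two products of one brand may merge.

The second move acts on a single cell. For each sort, a member of the cell either keeps its trait or picks a color. Each color belongs to a subcell and can be shared only within that subcell.

**Definition 2.3.** An *address over $D$* assigns to each $s\in V$ either the symbol $\mathsf{keep}$ or a triple $(E,k,a)$. Here $E\supset D$ is a down-set, $k\in\mathbb N$, and $a\in S_s$; we require $E=V$ when $s=*$. A *paintbox over $D$* is a measurable map
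$$\Theta:\ \prod_{s\notin D}S_s\ \times\ [0,1]^{\{E\,:\,E\supsetneq D\text{ a down-set}\}}\ \longrightarrow\ \{\text{addresses over }D\}.$$

We identify paintboxes that agree almost everywhere. They then form a Polish space under convergence in measure.

**Definition 2.4.** The *repainting* of a $D$-cell $C$ by a paintbox $\Theta$ is the following random trait system.

1. Give an independent uniform variable to each $E$-cell in $C$, for every down-set $E\supsetneq D$. The address of $i\in C$ is the value of $\Theta$ at the types of $i$ and the variables of the cells containing $i$.
2. Give each individual $i$ a name and a type at each sort $s$. If $i\notin C$, or if its entry at $s$ is $\mathsf{keep}$, these are $[i]_s$ and $t_s(i)$. If the entry is $(E,k,a)$, the name is $(\text{the $E$-cell of }i,\,k,\,a)$ and the type is $a$.
3. Declare $i\sim_s j$ if the names of $i$ and $j$ agree at every $r\le s$.

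The result is always a trait system, and both moves commute with restriction.

As an example, take a partition and let $D=\emptyset$. Suppose each individual independently joins one new common block with probability $p$, and otherwise keeps its block. This *sweep* splits every block and merges the pieces in the same jump. Repeated sweeps create arbitrarily many blocks, so they fall under neither Berestycki's classification nor Crane's.

## 3. The universal system and jump measures

The rates of a process depend on its current state. We remove this dependence by starting from one state that contains every finite state.

**Definition 3.1.** Let $\mathbb I=\prod_{s\in V}(S_s\times\mathbb N)$, so that each coordinate of an individual consists of a type and a *number*. In the *universal system* $\mathbf e$ on $\mathbb I$, the type $t_s(i)$ is the type in coordinate $s$, and $i\sim_s j$ when $i$ and $j$ agree on ${\downarrow}s$.

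Through Section 6, cells and the notation $[i]_s$ refer to $\mathbf e$, and we call the traits of $\mathbf e$ *old*. A set of old traits is *closed* if it is finite and contains every old trait that includes one of its members. For finite $A\subset\mathbb I$, let $\operatorname{cl}(A)$ be the closed set of old traits that meet $A$. For a cell $C$, let $F_C$ be the closed set of old traits that include $C$. The closed subsets of $\operatorname{cl}(i)$ are exactly the sets $F_C$ with $i\in C$. Moreover, $j\in C$ if and only if $F_C\subset\operatorname{cl}(j)$.

Let $G$ be the automorphism group of $\mathbf e$. For closed $F$, let $G_F$ be the subgroup that maps each trait in $F$ to itself. The *swap* of twins $u,u'$ of sort $s$ exchanges their two numbers in coordinate $s$ and fixes all individuals outside $u\cup u'$. It is an automorphism, and it belongs to $G_F$ when $u,u'\notin F$. Let $\Gamma_F$ be the countable group generated by these swaps. The proofs of Lemmas 3.2 and 3.4 are in Appendix A.

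**Lemma 3.2.** *Let $F$ be closed.*

*(a) Every trait system on a finite set is isomorphic to a restriction of $\mathbf e$.*

*(b) Let $\varphi$ be a bijection between two closed sets containing $F$. If $\varphi$ fixes each member of $F$ and preserves sorts, types, and inclusions, then some element of $\Gamma_F$ agrees with $\varphi$.*

*(c) Every old trait outside $F$ has an infinite $\Gamma_F$-orbit.*

By (b), any isomorphism between finite restrictions of $\mathbf e$ extends to an automorphism. Also by (b), each element of $G_F$ agrees with an element of $\Gamma_F$ on any given finite set of individuals. A finite $\Gamma_F$-invariant measure on $\mathcal X_{\mathbb I}$ is therefore $G_F$-invariant.

**Definition 3.3.** A *jump* is a system $\gamma\in\mathcal X_{\mathbb I}$ other than $\mathbf e$. A *witness* of $\gamma$ is a set $A$ of one or two individuals with $\gamma|_A\neq\mathbf e|_A$. A *jump measure* is a $G$-invariant measure $\mu$ on jumps such that $\mu(A\text{ is a witness})<\infty$ for every $A$.

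Every jump has a witness, because a trait system is determined by its restrictions to sets of size at most two.

**Lemma 3.4.** *Exchangeable Feller semigroups are in bijection with jump measures, as follows. The restriction of the process to each $[n]$ is a Markov chain. If its state is identified with $\mathbf e|_A$, then it moves to $y\ne\mathbf e|_A$ at rate $\mu(\gamma|_A=y)$.*

## 4. Regular recurrence, dust, and cores

In an exchangeable trait allocation, a trait that appears at two data points appears at a positive fraction of them. We need a version of this fact for a random family of finite sets, under a measure that may be infinite. The family will be confined by certain old traits, and we will show that it recurs with positive frequency once those traits are held fixed.

**Definition 4.1.** The *core* of a nonempty family $\mathcal W$ of finite subsets of $\mathbb I$ is $\bigcap_{A\in\mathcal W}\operatorname{cl}(A)$. The core of a jump is the core of its family of witnesses. Given a closed set $F\subset\operatorname{cl}(A_1)$, a sequence $(A_k)$ is *free over $F$* if each $A_k$ is an image of $A_1$ under $G_F$ and the sets $\operatorname{cl}(A_k)\setminus F$ are pairwise disjoint.

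For example, every witness of the merger of $u$ and $u'$ has one member in each, and the core of this merger is $F_u\cup F_{u'}$. A sweep has empty core almost surely.

A free sequence can be started at any $A$ with $F\subset\operatorname{cl}(A)$. Take $M$ larger than all numbers occurring in $A$, and add $(k-1)M$ to the number of $i\in A$ in coordinate $s$ whenever $[i]_s\notin F$. For each pair $(F,A)$, fix any free sequence over $F$ starting at $A$, and set
$$d_{F,A}(\mathcal W)=\liminf_{n\to\infty}\frac1n\,\#\{k\le n:A_k\in\mathcal W\}.$$

**Lemma 4.2.** *Let $m$ be a measure on nonempty families $\mathcal W$. Suppose that for each $A$, the restriction of $m$ to $\{A\in\mathcal W\}$ is finite and $G_{\operatorname{cl}(A)}$-invariant. Then for $m$-almost every $\mathcal W$, there is an $A$ with $d_{F,A}(\mathcal W)>0$, where $F$ is the core of $\mathcal W$.*

*Proof.* Fix $B$ and $A$, put $F=\operatorname{cl}(B)\cap\operatorname{cl}(A)$, and let $(A_k)$ be the sequence chosen for $(F,A)$. Discard the finitely many terms whose closure meets $\operatorname{cl}(B)\setminus F$. The first term is not discarded.

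By Lemma 3.2(b), every finite permutation of the remaining terms is induced by an element of $G_{\operatorname{cl}(B)}$. The indicators of $\{A_k\in\mathcal W\}$ are therefore exchangeable under the restriction of $m$ to $\{B\in\mathcal W\}$. By de Finetti's theorem, their limiting frequency is almost everywhere positive when the first indicator is $1$. There are countably many pairs $(B,A)$, so almost every $\mathcal W$ satisfies
$$A,B\in\mathcal W\quad\Longrightarrow\quad d_{\operatorname{cl}(B)\cap\operatorname{cl}(A),\,A}(\mathcal W)>0. \tag{4.1}$$

Given such a $\mathcal W$, choose $A,B\in\mathcal W$ so that $F=\operatorname{cl}(B)\cap\operatorname{cl}(A)$ has the smallest possible size. By (4.1), infinitely many terms $A_k$ lie in $\mathcal W$. For any $B'\in\mathcal W$, one of these terms satisfies $\operatorname{cl}(A_k)\cap\operatorname{cl}(B')\subset F$. Minimality forces equality, so $F\subset\operatorname{cl}(B')$. Thus $F$ is the core, and (4.1) gives the result. $\square$

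Transitivity leaves only two possible shapes for the core of a jump. The following lemma is deterministic, and its proof is in Appendix A.

**Lemma 4.3.** *Every jump $\gamma$ with core $F$ satisfies one of the following.*

*(i) $F=F_C$ for a cell $C$, and $\gamma$ agrees with $\mathbf e$ on $\mathbb I\setminus C$.*

*(ii) $F=F_u\cup F_{u'}$ for twins $u,u'$ of a sort $s\neq *$. The jump $\gamma$ is their merger, except that it may also create relations $i\sim_r j$ with $r>s$, $i\in u$, and $j\in u'$.*

## 5. De Finetti representation of a jump

Let $P_{C,\Theta}$ be the law of the repainting of a cell $C$ of $\mathbf e$ by $\Theta$. We show that these laws generate all symmetric jumps confined to $C$.

The plan is as follows. We first show that an individual cannot move into a different old trait that extends outside $C$. We then assign to each new trait the smallest cell containing it, and use Lemma 4.2 to show that the trait has positive mass there. Ranking by mass, with uniform labels to break ties, produces an exchangeable array of addresses.

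To that array we apply the following result, which extends the theorems of Aldous and Hoover and of Austin and Panchenko (2014).

**Theorem 5.1** (Jung, Lee, Staton, and Yang, 2021). *Let $W$ be a finite partially ordered set, and let $(Y_\alpha)_{\alpha\in\mathbb N^W}$ be a random array in a standard Borel space. Suppose its law is invariant under every bijection $\sigma$ of $\mathbb N^W$ such that*
$$\alpha|_E=\beta|_E\iff(\sigma\alpha)|_E=(\sigma\beta)|_E\qquad\text{for all down-sets }E .$$
*Then there is a measurable $f$ such that $(Y_\alpha)$ has the law of $\big(f((U_{\alpha|_E})_E)\big)_\alpha$. Here $E$ ranges over all down-sets, including $\emptyset$, and the $U$'s are independent and uniform on $[0,1]$.*

The next lemma adapts this theorem to types, and the one after it records the basic properties of repaintings. Both are proved in Appendix A.

**Lemma 5.2.** *Let $(Z_i)_{i\in C}$ be a random array of addresses over $D$, indexed by a $D$-cell $C$. If its law is $\Gamma_{F_C}$-invariant, then it has the law of the array produced by step 1 of Definition 2.4 from an independent random paintbox.*

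**Lemma 5.3.** *We have $gP_{C,\Theta}=P_{gC,\Theta}$ for $g\in G$. The law $P_{C,\Theta}$ is $\Gamma_{F_C}$-ergodic. It is either the point mass at $\mathbf e$ or concentrated on jumps with core $F_C$.*

**Theorem 5.4.** *A probability measure on $\mathcal X_{\mathbb I}$ is a mixture of the laws $P_{C,\Theta}$ if and only if it is $G_{F_C}$-invariant and concentrated on systems that agree with $\mathbf e$ on $\mathbb I\setminus C$.*

*Proof.* A mixture has both properties, by Definition 2.4 and Lemma 5.3. Conversely, let $\gamma$ have a law with both properties, where $C$ is a $D$-cell. Call a trait of $\gamma$ *new* if it is contained in $C$. We construct an address for each $i\in C$.

*Traits that are kept.* Suppose the trait $B$ of sort $s$ that contains $i$ in $\gamma$ is not new. Then $B\setminus C=\tau\setminus C$ for a unique old trait $\tau$ of sort $s$. For fixed $i$ and $s$, these events are disjoint as $\tau$ varies. They are permuted by $G_{\operatorname{cl}(i)}$, which is a subgroup of $G_{F_C}$.

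Each $\tau\neq[i]_s$ has an infinite orbit by Lemma 3.2(c), so its event has probability zero. Hence, almost surely, $B\setminus C=[i]_s\setminus C$, and $B$ has the old type of $i$. In this case we set the entry of $i$ at $s$ to $\mathsf{keep}$.

*New traits are regular in their anchors.* Let $B$ be a new trait of sort $s$. The core of the family $\{\{j\}:j\in B\}$ is $F_{C'}$ for an $E$-cell $C'$ with $B\subset C'\subset C$. We call $C'$ the *anchor* of $B$.

For $\mathbf a\in\prod_{r\notin E}S_r$ and $k\in\mathbb N$, let $i(C',\mathbf a,k)$ be the member of $C'$ whose coordinate at each $r\notin E$ is $(a_r,k)$. Define
$$\operatorname{mass}(B)=\sum_{\mathbf a}\ \liminf_{n\to\infty}\frac1n\,\#\{k\le n:\ i(C',\mathbf a,k)\in B\}.$$

We apply Lemma 4.2 to the measure that gives, for each set of families, the expected number of new traits of sort $s$ whose family lies in that set. Its restriction to the families containing $\{j\}$ has total mass at most $1$. This restriction is $G_{\operatorname{cl}(j)}$-invariant if $j\in C$, and it is zero otherwise.

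For $j\in C'$, choose the free sequence over $F_{C'}$ to be $j$ followed by the individuals $i(C',\mathbf a,k)$. Here $\mathbf a$ lists the types of $j$ outside $E$, and $k$ runs through the integers exceeding all numbers of $j$. The lemma shows that, almost surely, every new trait has positive mass.

Mass is unchanged when a swap in $\Gamma_{F_C}$ is applied to $B$. Indeed, a swap at a sort in $E$ carries the sequences $i(C',\mathbf a,\cdot)$ to the corresponding sequences in the image of $C'$. A swap at a sort outside $E$ preserves $C'$ and moves at most two terms of each sequence.

*Labels.* New traits of the same sort are disjoint, so those with a given anchor have summable masses. Give all new traits independent uniform labels. For each sort and anchor, number the new traits $1,2,\dots$ in order of decreasing mass, breaking ties by label. If $i$ lies in a new trait of sort $s$ with number $k$, type $a$, and an $E$-cell as anchor, set the entry of $i$ at $s$ to $(E,k,a)$.

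Two individuals now have the same name at $s$ exactly when they are related by $\sim_s$ in $\gamma$. Steps 2 and 3 of Definition 2.4 therefore recover $\gamma$ from the addresses. Anchors and masses are equivariant and the labels are i.i.d., so the law of the address array is $\Gamma_{F_C}$-invariant. Lemma 5.2 completes the proof. $\square$

This already settles the discrete-time problem.

**Corollary 5.5.** *A Markov kernel on $\mathcal X_{\mathbb N}$ preserves continuous functions and commutes with finite permutations if and only if it repaints the whole population by a random paintbox over $\emptyset$, whose law does not depend on the current state.*

*Proof.* The first paragraph of the proof of Lemma 3.4 shows that such a kernel induces consistent, permutation-invariant kernels on the spaces $\mathcal X_{[n]}$. These are determined by a $G$-invariant law for one step from $\mathbf e$. Apply Theorem 5.4 with $C=\mathbb I$. The converse holds because repainting commutes with restriction and relabeling. $\square$

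## 6. Lévy–Itô representation

In continuous time, a cell may be repainted at an infinite total rate, provided that each finite sample changes at a finite rate. Fix a cell $C$ with type word $\mathbf a$. There are finitely many $G_{F_C}$-orbits of sets of one or two individuals. Summing over one representative $A$ of each orbit, put
$$w_{\mathbf a}(\Theta)=\sum_A P_{C,\Theta}(A\text{ is a witness}).$$
This vanishes exactly when $P_{C,\Theta}$ is the point mass at $\mathbf e$.

**Definition 6.1.** A family of *characteristics* consists of

- a constant $c_{\mathbf a}\ge0$ for each sort $s\ne*$ and each type word $\mathbf a$ on ${\downarrow}s$, and
- a measure $\nu_{\mathbf a}$ on paintboxes over $D$ for each down-set $D$ and each type word $\mathbf a$ on $D$, such that $\nu_{\mathbf a}(w_{\mathbf a}=0)=0$ and $\int w_{\mathbf a}\,d\nu_{\mathbf a}<\infty$.

A process *has these characteristics* if its restriction to each $[n]$ is the Markov chain in which

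1. each pair of twins with type word $\mathbf a$ merges at rate $c_{\mathbf a}$, and
2. each cell with type word $\mathbf a$ is repainted by $\Theta$ at rate $\nu_{\mathbf a}(d\Theta)$.

Repaintings that leave the restricted state unchanged are ignored.

Our main result says that these two moves account for every process.

**Theorem 6.2.** *Every family of characteristics defines an exchangeable Feller process on $\mathcal X_{\mathbb N}$, and every exchangeable Feller process has a family of characteristics. The process determines the constants $c_{\mathbf a}$. It determines the measures $\nu_{\mathbf a}$ once paintboxes with the same law $P_{C,\Theta}$ are identified.*

*Proof.* Write $\mathbf a(C)$ for the type word of a cell or trait, and $\gamma_{u,u'}$ for the merger of the twins $u,u'$ in $\mathbf e$. Given characteristics, set
$$\mu=\sum_{\{u,u'\}}c_{\mathbf a(u)}\,\delta_{\gamma_{u,u'}}\ +\ \sum_C\int P_{C,\Theta}\ \nu_{\mathbf a(C)}(d\Theta). \tag{6.1}$$
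This measure is $G$-invariant by Lemma 5.3. A set $A$ can be a witness only under the finitely many terms whose cell, or both of whose twins, meet $A$. Each of these terms contributes a finite amount. Thus $\mu$ is a jump measure, and the rates in Lemma 3.4 are those of Definition 6.1.

Conversely, let $\mu$ be any jump measure, and let $\mu_F$ be its restriction to jumps with core $F$. Then $\mu=\sum_F\mu_F$, and $g\mu_F=\mu_{gF}$ for $g\in G$. We show that each $\mu_F$ is one of the terms of (6.1).

*Reduction to a finite measure.* Let $A$ range over the sets of one or two individuals with $F\subset\operatorname{cl}(A)$. Choose $\epsilon_A>0$ such that
$$\sum_A\epsilon_A\big(1+\mu(A\text{ is a witness})\big)<\infty .$$
Put $\rho=\sum_A\epsilon_A\,d_{F,A}$, evaluated at the family of witnesses. This function is bounded. By Fatou's lemma and invariance, $\int d_{F,A}\,d\mu\le\mu(A\text{ is a witness})$, so $\rho$ is integrable. By Lemma 4.2, $\rho>0$ holds $\mu_F$-almost everywhere.

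A swap of twins outside $F$ moves at most two terms of a sequence that is free over $F$. Hence $\rho$ is $\Gamma_F$-invariant. It follows that $\rho\mu_F$ is a finite $G_F$-invariant measure with the same null sets as $\mu_F$. By Lemma 4.3, two cases remain.

*The case $F=F_u\cup F_{u'}$.* Let $s$ be the sort of the twins, and fix $i\in u$ and $r>s$. For each old trait $\tau\subset u'$ of sort $r$, consider the event that $\gamma$ relates $i$ to a member of $\tau$ by $\sim_r$. On jumps with core $F$ these events are disjoint, because $\gamma$ agrees with $\mathbf e$ on $u'$.

Each such $\tau$ lies outside $F\cup\operatorname{cl}(i)$, so it has an infinite orbit under $G_{F\cup\operatorname{cl}(i)}$. Since $\rho\mu_F$ is finite and invariant, all these events are null. By Lemma 4.3(ii), $\mu_F$ is a multiple of $\delta_{\gamma_{u,u'}}$, and the multiple is finite because $\gamma_{u,u'}$ has a witness. The group $G$ is transitive on twin pairs with a given type word, so the multiple depends only on that word.

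*The case $F=F_C$.* By Lemma 4.3(i) and Theorem 5.4,
$$\rho\mu_F=\int P_{C,\Theta}\,\kappa(d\Theta)$$
for a finite measure $\kappa$. By ergodicity, $\rho$ is $P_{C,\Theta}$-almost surely equal to a constant $\bar\rho(\Theta)$. This constant is positive for $\kappa$-almost every $\Theta$. Setting $\nu=\kappa/\bar\rho$ gives $\mu_F=\int P_{C,\Theta}\,\nu(d\Theta)$.

The two conditions on $\nu$ in Definition 6.1 hold because $\mu$ does not charge $\mathbf e$ and gives finite mass to each witness event. We construct $\nu$ for one cell of each type word. By Lemma 5.3 and $G$-invariance, it serves for every cell with that word. This proves (6.1).

*Uniqueness.* By Lemma 5.3, the terms of (6.1) are carried by distinct cores, so $\mu$ determines each term. This gives the constants. For $F=F_C$, any representing measure $\nu$ has $\bar\rho>0$ almost everywhere and satisfies
$$\rho\mu_F=\int P_{C,\Theta}\,\bar\rho(\Theta)\,\nu(d\Theta).$$
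A finite measure invariant under a countable group has a unique decomposition into ergodic laws (Varadarajan, 1963). Hence the image of $\bar\rho\,\nu$ under $\Theta\mapsto P_{C,\Theta}$ is determined. Since $\bar\rho(\Theta)$ depends only on $P_{C,\Theta}$, so is the image of $\nu$. $\square$

## 7. Application: partitions, nested partitions, and networks

For a single partition, the characteristics take a concrete form. Let $\Delta$ be the set of nonincreasing nonnegative sequences $q$ with $\sum_kq_k\le1$. To *split a block by $q$*, let each member independently pick color $k$ with probability $q_k$, and let it become a singleton with the remaining probability. This is the paintbox of Kingman (1978).

Next, let $\theta$ be a probability measure on pairs $(p,q)\in[0,1]^{\mathbb N}\times\Delta$ with $\sum_k(p_k+q_k)\le1$. To *recombine a partition by $\theta$*, let every block independently draw a pair $(p,q)$ from $\theta$. Each of its members then independently picks one of three options:

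- shared color $k$, with probability $p_k$;
- the block's private color $k$, with probability $q_k$;
- becoming a singleton, with the remaining probability.

The new blocks are the color classes and the singletons. Shared colors play the role of regular traits, while private colors and singletons are dust at two different levels. Set
$$w(\theta)=\int\Big(1-\sum_kp_k^2-\sum_kq_k^2\Big)d\theta+\sum_k\Big(\int p_k\,d\theta\Big)^2 .$$
The first term is the probability of separating two individuals in one block. The second is the probability of joining two individuals from different blocks.

**Corollary 7.1.** *The exchangeable Feller processes on partitions of $\mathbb N$ are exactly those whose finite restrictions evolve as follows:*

1. *each pair of blocks merges at rate $c\geq0$;*
2. *each individual becomes a singleton at rate $\varepsilon\geq0$;*
3. *each block is split by $q$ at rate $\nu_1(dq)$, where $\nu_1(q_1=1)=0$ and $\int(1-\sum_kq_k^2)\,\nu_1(dq)<\infty$;*
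4. *the partition is recombined by $\theta$ at rate $\nu_0(d\theta)$, where $\nu_0(w=0)=0$ and $\int w\,d\nu_0<\infty$.*

*The parameters $c$, $\varepsilon$, and $\nu_1$ are unique. The measure $\nu_0$ is unique up to renumbering the shared colors used by each $\theta$.*

*Proof.* Apply Theorem 6.2 with $V=\{1<*\}$ and no types. Mergers give item 1. The only nontrivial repainting of an individual makes it a singleton, which gives item 2.

Over $D=\{1\}$, the members of a block receive i.i.d. addresses. The entry $\mathsf{keep}$ and the triples with $E=\{1\}$ act as colors, while the triples with $E=V$ give singletons. Ranking the color probabilities gives item 3.

Over $D=\emptyset$, the addresses in a block are i.i.d. given that block's uniform variable. The triples with $E=\emptyset$ are shared colors, and the other entries act as before. This gives item 4. Conversely, every $q$ and $\theta$ can be coded measurably by uniform variables. In each case, $w_{\mathbf a}$ is the integrand in the stated condition.

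For uniqueness, the law of large numbers recovers $q$ from a split block of $\mathbf e$. After a recombination of $\mathbf e$, the shared colors in use are almost surely the new blocks that meet more than one old block. Frequencies within each old block recover its pair $(p,q)$, and the empirical law of these pairs recovers $\theta$, up to renumbering. $\square$

Berestycki's processes are the case in which $\nu_0$-almost every $\theta$ keeps all blocks intact, so that $\theta$-almost surely some $p_k$ or $q_1$ equals $1$. Setting also $\varepsilon=0$ and $\nu_1=0$ gives the $\Xi$-coalescents. Setting instead $c=0$ and $\nu_0=0$ gives the homogeneous fragmentations. Berestycki's theorem on equilibria extends to the whole class.

**Corollary 7.2.** *Every exchangeable Feller process on partitions whose characteristics are not all zero has a unique stationary law. This law is exchangeable, and the process converges to it in distribution from every initial state.*

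*Proof.* Fix $n$. Suppose first that $c>0$, or that $\nu_0$ charges measures $\theta$ with $\int p_k\,d\theta>0$ for some $k$. Then the one-block partition of $[n]$ is accessible from every state, either by successive mergers or because all $n$ individuals pick shared color $k$.

Otherwise no jump joins two individuals, and any two individuals in one block are separated at a positive rate. The partition into singletons is then accessible from every state.

In both cases the chain on $[n]$ has a single closed class, so it converges to a unique stationary law. By uniqueness, these laws are consistent and permutation invariant. Their projective limit has the stated properties. $\square$

Other choices of $V$ give further classifications. For $h$ nested untyped partitions, $V=\{1<\dots<h<*\}$. Theorem 6.2 gives $h$ merger rates and $h+2$ measures: one for the population, one for the blocks at each level, and one for individuals. The nested coalescents, with simultaneous multiple mergers allowed, are the processes whose paintboxes never separate two related individuals. The nested fragmentations, of any depth, arise similarly. Adding types to a single partition gives all multitype processes. Taking $V=\{*\}$ with types recovers Crane's theorem for colorings of $\mathbb N$.

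Finally, let $V$ consist of two incomparable sorts and $*$. A trait system is then a bipartite multigraph whose edges are the individuals and whose vertices are the traits. This is the bipartite form of the vertex allocations of Campbell et al. (2018). Every exchangeable Feller dynamic on such networks combines pairwise vertex mergers with repaintings of five kinds of cell: the whole network, the edges at a left vertex, the edges at a right vertex, a bundle of parallel edges, and a single edge.

The last case exposes a limitation of these models. When an edge moves on its own, each endpoint either stays where it is or becomes a new vertex. No exchangeable Feller process on this state space can rewire a single edge to another existing vertex.

## 8. Conclusions

We classified the exchangeable Feller processes on partitions of $\mathbb N$ and, more generally, on typed trait systems indexed by any finite partial order. Every such process consists of mergers of twins and repaintings of cells. The dichotomy between regular traits and dust supplied both the location of a jump and the form of the traits it creates.

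Three settings lie outside our results. We require one trait of each sort per individual, which excludes general feature allocations and non-bipartite graphs. We also require the process to be defined on the full state space. Crane's processes with a bounded number of blocks need not extend to that space, since they can move a single individual between existing blocks. Finally, processes whose rates depend on block frequencies are in general not Feller in the product topology.

## Appendix A. Proofs of results in the main text

*Proof of Lemma 3.2.* For (a), give distinct numbers to the traits of the finite system. Send each individual to the point whose coordinate at $s$ is the type and number of its trait of sort $s$.

For (b), we enlarge the set on which $\varphi$ is matched, one trait at a time, starting from $F$. Suppose $g\in\Gamma_F$ agrees with $\varphi$ on a closed set $H\supset F$. Let $\tau$ be a trait of minimal sort among those in the domain of $\varphi$ but outside $H$. All old traits strictly including $\tau$ lie in $H$. Hence $g\tau$ and $\varphi(\tau)$ are equal or are twins. Both lie outside the closed set $gH=\varphi(H)$, so their swap fixes that set. Composing $g$ with this swap if necessary gives agreement on the closed set $H\cup\{\tau\}$.

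For (c), a trait outside $F$ can be swapped with any of its infinitely many twins outside $F$. $\square$

*Proof of Lemma 3.4.* Let $f(x)$ depend only on $x|_{[n]}$. Given $x$, choose $z\in\mathcal X_{\mathbb N}$ isomorphic to $\mathbf e$ with $z|_{[n]}=x|_{[n]}$. For $m\ge n$, Lemma 3.2 gives an embedding of $x|_{[m]}$ into $z$ that is the identity on $[n]$. So some finite permutation fixing $[n]$ carries $z$ to a system $z_m$ that agrees with $x$ on $[m]$. Exchangeability gives $P_tf(z_m)=P_tf(z)$, and continuity then gives $P_tf(x)=P_tf(z)$. The same $z$ serves for all $x$ with the same restriction to $[n]$. Thus $P_tf$ depends only on that restriction.

The restrictions are therefore finite Markov chains. Their rates $Q_A(x,y)$, for finite sets $A$, are invariant under bijections. For $B\subset A$ and $y'\ne x|_B$, they satisfy
$$\sum_{y\,:\,y|_B=y'}Q_A(x,y)=Q_B(x|_B,y'). \tag{A.1}$$
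Conversely, invariant rates satisfying (A.1) define a semigroup on the functions of finitely many individuals. These functions are dense in $C(\mathcal X_{\mathbb N})$, so the semigroup extends uniquely to an exchangeable Feller semigroup.

Given such rates and a finite $B\subset\mathbb I$, the Kolmogorov extension theorem yields a finite measure on $\{\gamma:\gamma|_B\ne\mathbf e|_B\}$. Its marginals are $Q_A(\mathbf e|_A,\cdot)$, restricted to this event, for $A\supset B$. These measures agree on overlaps and combine to a unique jump measure.

Given a jump measure, define rates by the formula in the lemma. They are finite because every change on a finite set has a witness in that set. They are well defined and invariant by Lemma 3.2, and they satisfy (A.1). The two constructions are mutually inverse. $\square$

*Proof of Lemma 4.3.* Call $i$ *central* if $F\subset\operatorname{cl}(i)$. Suppose every witness has a central member. Then $F=F_C$ for a cell $C$, whose members are exactly the central individuals. No witness avoids $C$, so (i) holds.

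Otherwise, take a witness with no central member. A one-point witness is central. Hence our witness is a pair $\{i,j\}$, and the types of $i$ and $j$ are unchanged.

For any sort $s$, choose $k\in[i]_s$ whose numbers outside ${\downarrow}s$ are not used by any trait in $F$. Then $\operatorname{cl}(k)\cap F\subset F_{[i]_s}$. If $\{i,k\}$ were a witness, we would have $F\subset\operatorname{cl}(i)$, which is excluded. So $i\sim_s k$ in $\gamma$. Choose $l\in[j]_s$ in the same way, so that $j\sim_s l$ in $\gamma$.

If $[i]_s=[j]_s$, we may take $k=l$, and then $i\sim_sj$ in $\gamma$. Thus $\gamma$ breaks no relation between $i$ and $j$, and it must create one. Let $s$ be a minimal sort at which it does. Then $s\ne*$, and $u=[i]_s$ and $u'=[j]_s$ are twins.

For this $s$, the pair $\{k,l\}$ is a witness, so $F\subset F_u\cup F_{u'}$. Since neither $i$ nor $j$ is central, both $u$ and $u'$ belong to $F$. Hence $F=F_u\cup F_{u'}$.

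No individual is central for this $F$, so the same argument applies to every witness. Each witness therefore has one member in $u$ and one in $u'$, and $s$ is the only minimal sort at which it gains a relation. Relations within $u$ and within $u'$ are unchanged. By transitivity, all of $u\cup u'$ is related by $\sim_s$ in $\gamma$. This is (ii). $\square$

*Proof of Lemma 5.2.* If $D=V$, there is nothing to prove. Otherwise, let $W$ be the set of pairs $(s,\mathbf b)$, where $s\notin D$ and $\mathbf b$ is a type word on ${\downarrow}s\setminus D$. Declare $(r,\mathbf b')\le(s,\mathbf b)$ when $r\le s$ and $\mathbf b'$ is a restriction of $\mathbf b$.

Each word $\mathbf a$ on $V\setminus D$ determines the down-set $W_{\mathbf a}$ of pairs $(s,\mathbf a|_{{\downarrow}s\setminus D})$. Through their numbers, the members of $C$ with types $\mathbf a$ are identified with $\mathbb N^{W_{\mathbf a}}$. Put
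$$Y_\alpha=\big(Z_{\alpha|_{W_{\mathbf a}}}\big)_{\mathbf a},\qquad\alpha\in\mathbb N^W .$$
A bijection as in Theorem 5.1 induces a bijection of $C$ that preserves all types and relations. By Lemma 3.2(b), this bijection agrees on each finite set with an element of $\Gamma_{F_C}$. Hence Theorem 5.1 represents $Y$ by a function $f=(f_{\mathbf a})_{\mathbf a}$.

Take $\alpha$ and $\alpha'$ that agree exactly on $W_{\mathbf a}$. The values of $f_{\mathbf a}$ at $\alpha$ and $\alpha'$ are almost surely equal. They are also conditionally independent given the variables $U_{\alpha|_E}$ with $E\subset W_{\mathbf a}$. So $f_{\mathbf a}$ is almost surely a function of those variables alone.

These variables are indexed by the cells in $C$ that contain the given individual, with $E=\emptyset$ corresponding to $C$ itself. Fixing the variable of $C$ turns $f$ into a paintbox, as required. $\square$

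*Proof of Lemma 5.3.* Automorphisms permute cells and preserve sorts and types, which gives the first claim.

Write $F=F_C$. Given a finite set $A$, enlarge it so that $F\subset\operatorname{cl}(A)$. By Lemma 3.2(b), there is $g\in\Gamma_F$ with $\operatorname{cl}(gA)\cap\operatorname{cl}(A)=F$. No cell strictly inside $C$ meets both $A$ and $gA$. The restrictions of the repainting to these two sets use disjoint collections of uniform variables, and so they are independent. Approximating an invariant event by events that depend on a finite set shows that its probability equals its square. This proves ergodicity.

In particular, $\{\gamma=\mathbf e\}$ has probability $0$ or $1$. Suppose it has probability $0$. Every witness meets $C$, so the core contains $F$. The core has at most $2|V|$ members, while each old trait outside $F$ has an infinite orbit. By invariance, each such trait belongs to the core with probability zero. $\square$
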